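\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dimRok}{\mathrm{dim}_{\mathrm{Rok}}}
\newcommand{\cdimRok}{\mathrm{dim}_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\ca}{$C^*$-algebra}

\title[An elementary obstruction to finite Rokhlin dimension]
{An elementary proof of the $K$-theoretic obstruction to finite Rokhlin dimension}
\author{Claude}
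\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Gardella: an infinite compact Lie group cannot
act with finite Rokhlin dimension with commuting towers on a unital \ca\ having exactly one
vanishing $K$-group. The proof needs neither equivariant $K$-theory nor crossed products. It
consists of one null-homotopy and the six-term exact sequence. Two of its lemmas also yield
short proofs of his characterizations of finite Rokhlin dimension in terms of free actions on
spaces. An example shows that total $K$-freeness, the weaker hypothesis under which the
obstruction was first stated, does not suffice. The conjecture of Phillips that was deduced
from that statement is nevertheless true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A free action of a compact Lie group on a compact space constrains the topology of the space,
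and one expects the same of any noncommutative version of freeness. Phillips studied several
such versions in \cite{Ph}, defined through equivariant $K$-theory. Another one is finite
Rokhlin dimension, which Hirshberg, Winter and Zacharias introduced for finite groups in
\cite{HWZ}. Its variant with commuting towers was shown in \cite{HP} to impose restrictions on
$K$-theory.

In \cite{Ga}, Gardella extended Rokhlin dimension to compact groups. For compact Lie groups,
he proved that it detects freeness in the commutative case (Theorem~4.2 there), and that the
commuting tower version amounts to the presence of a free $G$-space in the central sequence
algebra (Theorem~4.5). That development culminates in the following rigidity result
(Corollary~4.18), which is our main concern: \emph{if an infinite compact Lie group acts on a
unital \ca\ $A$ with finite Rokhlin dimension with commuting towers, then $K_0(A)=0$ if and
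only if $K_1(A)=0$.}

The argument in \cite{Ga} constructs a universal free $G$-space, and then applies a theorem of
\cite{HP}, which rests on the Atiyah--Segal completion theorem, to see that the augmentation
ideal acts nilpotently on equivariant $K$-theory. It passes to a circle subgroup through a
restriction theorem proved with principal bundles and dimension theory. It ends with Julg's
theorem, Takai duality and the Pimsner--Voiculescu sequence. The shortest earlier route that we
know of obtains nilpotence instead from Section~2 of \cite{HP2}. That route still requires
equivariant $K$-theory as a module over the representation ring, a computation for joins, and
the last three theorems.

The proof given here uses none of these tools. Fix a circle subgroup, and let $J_n$ be the
algebra of equivariant functions $\C^n\to A$ vanishing at infinity. The restriction map
$J_{n+1}\to J_n$ is onto, and its kernel is an odd suspension of $A$. Hence, if one $K$-group
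of $A$ vanishes, these maps are all injective in one degree and surjective in the other. On the
other hand, commuting towers allow us to push $\C^n$ off to infinity inside $\C^{n+m}$, for some
fixed $m$, so that any $m$ consecutive restriction maps compose to zero on $K$-theory. These two
facts force the other $K$-group of $A$ to vanish. See Theorem~\ref{thm:main}.

A caveat is in order. Theorem~4.16 of \cite{Ga} asserts the same obstruction for all totally
$K$-free actions. We cannot prove that assertion, because it is false:
Example~\ref{eg:counter} is a totally $K$-free circle action on a simple unital \ca\ with
$K_0=0$ and $K_1\cong\Z/2\Z$. The argument in \cite{Ga} uses discrete $K$-theory, while the
hypothesis only provides locally discrete $K$-theory. Proposition~\ref{prop:repair} records what
that argument does establish, and this is enough for Phillips' conjecture.

Several of our ingredients have a history. Lemma~\ref{lem:extend} is the averaging device of
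Gleason \cite{Gl}. Lemma~\ref{lem:inj} is an instance of the theory of sequentially split
homomorphisms of Barlak and Szab\'o \cite{BS}, and a closely related approximation of crossed
products appears in \cite{GHS}. Filtering by representation spheres, and killing an Euler class
by means of a nowhere vanishing equivariant map, are standard in equivariant topology; compare
\cite{AS} and \cite{AHJM}. Our contribution is to apply them directly to fixed point algebras,
where no equivariant Thom isomorphism is needed.

Section~2 fixes notation. Section~3 contains the whole proof of the rigidity result. In
Section~4 we reprove Theorems~4.2 and~4.5 of \cite{Ga}, dimension estimates included, and then
discuss total $K$-freeness. Section~5 raises a question left open by the example. Statement
numbers from \cite{Ga}, and our comments on those statements, refer to its arXiv version.

\section{Notation and preliminaries}

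Homomorphisms preserve adjoints, actions are continuous, and unital algebras are nonzero.
Integrals over a compact group are taken against normalized Haar measure. An action of $G$ on a
space $Y$ induces the action $(g\cdot f)(y)=f(g^{-1}y)$ on $C_0(Y)$, and $G$ acts on itself by
left translation. The circle $\T$ acts on $\C^n$ by scalar multiplication. Indices of $K$-groups
are read modulo~$2$.

\subsection{Sequence algebras}
For a \ca\ $A$, put $A_\I=\ell^\I(\N,A)/c_0(\N,A)$, with quotient map $\kappa$. We view $A$
inside $A_\I$ through the constant sequences. Given an action $\alpha\colon G\to\Aut(A)$, let
$A^\alpha$ be the fixed point algebra. Let $A_{\I,\alpha}\subseteq A_\I$ consist of the classes
of those sequences $(a_n)_n$ for which $g\mapsto(\alpha_g(a_n))_n$ is continuous in the supremum
norm. The coordinatewise action of $G$ on $A_{\I,\alpha}$ is continuous.

\subsection{Towers}
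A completely positive map has \emph{order zero} if it preserves orthogonality. By \cite{WZ}, a
contractive order zero map on $C(G)$ has the form $f\mapsto\rho(\id_{(0,1]}\otimes f)$ for a
homomorphism $\rho$ defined on $C_0((0,1])\otimes C(G)$. All we need from this is that the
elements of its range commute with one another.

\begin{df}(Compare Definition~3.2 in \cite{Ga}.)
Let a compact group $G$ act on a unital \ca\ $B$. A \emph{system of towers} in $B$ is a family of
equivariant completely positive contractive order zero maps
\[\varphi_0,\ldots,\varphi_d\colon C(G)\to B\qquad\mbox{with}\qquad
\varphi_0(1)+\cdots+\varphi_d(1)=1.\]
For an action $\alpha$ of $G$ on a unital \ca\ $A$, the \emph{Rokhlin dimension}
$\dimRok(\alpha)$ is the least $d$ for which such a system exists in $A_{\I,\alpha}\cap A'$, and
is $\I$ if there is none. Requiring the ranges to commute defines $\cdimRok(\alpha)$, the Rokhlin
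dimension \emph{with commuting towers}.
\end{df}

\section{A rigidity result}

We start with two lemmas on free actions.

\begin{lemma}\label{lem:free}
Let a compact group $G$ act on a compact Hausdorff space $X$, and let
$\varphi_0,\ldots,\varphi_d$ be a system of towers in $C(X)$. Then each of the measures
$\mu_{j,x}\colon f\mapsto\varphi_j(f)(x)$ on $G$ is a nonnegative multiple of a point mass, and
the action on $X$ is free.
\end{lemma}
\begin{proof}
If the support of $\mu_{j,x}$ contained two points, there would be orthogonal positive functions
$f,f'$ with $\mu_{j,x}(f)\mu_{j,x}(f')>0$. This contradicts $\varphi_j(f)\varphi_j(f')=0$.

Now suppose that $gx=x$. Since $\sum_j\mu_{j,x}(1)=1$, some $\mu_{j,x}$ is a nonzero multiple of
a point mass. By equivariance it is invariant under left translation by $g$, so $g=1$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let a compact group $G$ act freely on a compact Hausdorff space $X$, and let $V$ be a finite
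dimensional representation of $G$. Given $x\in X$ and $v\in V$, there is a continuous equivariant
map $F\colon X\to V$ with $F(x)=v$.
\end{lemma}
\begin{proof}
The map $g\mapsto gx$ is a homeomorphism of $G$ onto a closed subset of $X$. Tietze's theorem
gives a continuous $F_0\colon X\to V$ with $F_0(gx)=gv$ for all $g\in G$. Take
$F(y)=\int_G g^{-1}F_0(gy)\,dg$.
\end{proof}

Given an action $\alpha\colon\T\to\Aut(A)$ and a locally compact $\T$-space $Y$, set
\[A[Y]=\{f\in C_0(Y,A)\colon f(\lambda y)=\alpha_\lambda(f(y))
\mbox{ for all }\lambda\in\T\mbox{ and }y\in Y\}.\]
This is the fixed point algebra of the diagonal action on $C_0(Y)\otimes A$.

\begin{lemma}\label{lem:inj}
Let $\alpha$ be a circle action on a \ca\ $A$, and let $X$ be a compact $\T$-space. Suppose that
there is an equivariant homomorphism $\Phi\colon C(X)\otimes A\to A_{\I,\alpha}$ with
$\Phi(1\otimes a)=a$ for all $a\in A$. Then, for every locally compact $\T$-space $Y$, the map
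$\iota\colon A[Y]\to A[Y\times X]$ given by $\iota(f)(y,x)=f(y)$ is injective on $K$-theory.
\end{lemma}
\begin{proof}
It suffices to treat $K_0$, since replacing $Y$ by $\R\times Y$ suspends both algebras. Let
$\beta$ be the diagonal action on $B=C_0(Y)\otimes A$, and put $D=B^\beta=A[Y]$. Compose
$\id\otimes\Phi$ with the homomorphism $C_0(Y)\otimes A_{\I,\alpha}\to B_{\I,\beta}$ sending
$h\otimes\kappa((a_n)_n)$ to $\kappa((h\otimes a_n)_n)$. The result is an equivariant homomorphism
\[\Psi\colon C_0(Y\times X)\otimes A\to B_{\I,\beta}\]
which extends the inclusion of $B$. A fixed element of $B_{\I,\beta}$ is represented by a sequence
in $D$, as one sees by averaging an equicontinuous representative over $\T$. Thus $\Psi$ maps
$A[Y\times X]$ into $D_\I$, and $\Psi\circ\iota$ is the inclusion $D\to D_\I$.

This inclusion is injective on $K_0$. Indeed, let $p$ and $q$ be projections in a matrix algebra
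over the unitization $D^+$, and suppose that $[p]-[q]$ vanishes in $K_0(D_\I)$. After adding the
same identity matrix to both, there is a sequence $(v_n)_n$ of matrices over $D^+$ with
$v_n^*v_n\to p$ and $v_nv_n^*\to q$. Taking $n$ large shows that $p$ and $q$ are Murray--von
Neumann equivalent.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be an infinite compact Lie group, let $A$ be a unital \ca, and let
$\alpha\colon G\to\Aut(A)$ be an action with $\cdimRok(\alpha)<\I$. Then $K_0(A)=0$ if and only if
$K_1(A)=0$.
\end{thm}
\begin{proof}
Commuting towers generate a unital, commutative, invariant subalgebra
$C(X)\subseteq A_{\I,\alpha}\cap A'$, and $G$ acts freely on $X$ by Lemma~\ref{lem:free}. From now
on we only use a circle subgroup $\T\subseteq G$. Multiplication defines a homomorphism $\Phi$ as
in Lemma~\ref{lem:inj}. By Lemma~\ref{lem:extend} and compactness, finitely many equivariant
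functions $X\to\C$ have no common zero. They are the coordinates of a continuous equivariant map
\[u\colon X\to\C^m\setminus\{0\}.\]
For $n\geq0$, put $J_n=A[\C^n]$.

\emph{Step 1. For every $n$, the restriction map $r\colon J_{n+m}\to J_n$, given by
$r(f)(w)=f(w,0)$, is zero on $K$-theory.}

As $\|u\|$ is bounded below, the map $(s,w,x)\mapsto(w,s\,u(x))$ from
$[0,\I)\times\C^n\times X$ to $\C^{n+m}$ is proper. Therefore the formulas
\[H_s(f)(w,x)=f(w,s\,u(x))\quad\mbox{for }0\leq s<\I,\qquad H_\I=0,\]
define a homotopy of homomorphisms $J_{n+m}\to A[\C^n\times X]$. It starts at
$H_0=\iota\circ r$, so $\iota_*\circ r_*=0$. By Lemma~\ref{lem:inj}, we get $r_*=0$.

\emph{Step 2. For every $n$, restriction gives an extension}
\begin{equation}\label{eq:ext}
0\to C_0(\R^{2n+1},A)\to J_{n+1}\to J_n\to0.
\end{equation}

An element $f\in J_n$ lifts to $(w,z)\mapsto\max\{0,1-|z|\}f(w)$. The kernel is
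$A[\C^n\times(\C\setminus\{0\})]$. Since $(\lambda,w,s)\mapsto(\lambda w,\lambda s)$ is a
homeomorphism from $\T\times\C^n\times(0,\I)$ onto $\C^n\times(\C\setminus\{0\})$, restricting
functions to $\C^n\times(0,\I)\cong\R^{2n+1}$ identifies the kernel with $C_0(\R^{2n+1},A)$.

\emph{Step 3. Conclusion.}

Suppose that $K_{i+1}(A)=0$. The six-term exact sequence of \eqref{eq:ext} becomes
\begin{equation}\label{eq:five}
0\to K_i(J_{n+1})\to K_i(J_n)\to K_i(A)\to K_{i+1}(J_{n+1})\to K_{i+1}(J_n)\to0.
\end{equation}
So all restriction maps are injective on $K_i$ and surjective on $K_{i+1}$. By Step~1, the
injection $K_i(J_m)\to K_i(J_0)$ and the surjection $K_{i+1}(J_{2m+1})\to K_{i+1}(J_{m+1})$ are
both zero. Hence $K_i(J_m)=0$ and $K_{i+1}(J_{m+1})=0$. Now \eqref{eq:five} with $n=m$ gives
$K_i(A)=0$.
\end{proof}

In particular, there are no such actions on unital AF- or AI-algebras, on the Cuntz algebras
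$\mathcal{O}_n$ with $3\leq n\leq\I$, or on the Jiang--Su algebra.

\begin{rem}
The same proof gives more in two directions.
\begin{enumerate}
\item The algebra $A$ need only be $\sigma$-unital. In that case the towers are taken in the
quotient of $A_{\I,\alpha}\cap A'$ by the annihilator of $A$, as in \cite{GHS}. Multiplication
still defines $\Phi$, and nothing else changes.
\item Step~3 can be read modulo any Serre class of abelian groups. For example, $K_0(A)$ is finite,
torsion, or finitely generated if and only if $K_1(A)$ has the same property.
\end{enumerate}
\end{rem}

\section{Comparison with other forms of freeness}

\subsection{Free actions on spaces}
Lemmas~\ref{lem:free} and~\ref{lem:extend} also give Theorems~4.2 and~4.5 of \cite{Ga}, with no
description of the spectrum of a sequence algebra and no universal construction. For sharper
results on the value of the dimension, see Section~5 of \cite{HP2} and Section~5 of \cite{GHTW}.

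The estimates use three classical facts about covering dimension of compact Hausdorff spaces. It
does not increase on passing to closed subsets. A space covered by countably many closed subsets of
dimension at most $d$ has dimension at most $d$; see \cite{En} for both. Finally,
$\dim(S\times[0,1]^k)=\dim(S)+k$ for nonempty $S$; see \cite{Mo}.

\begin{thm}\label{thm:spaces}
Let a compact Lie group $G$ act on a nonempty compact Hausdorff space $X$, and let $\alpha$ be the
induced action on $C(X)$.
\begin{enumerate}
\item If $\dimRok(\alpha)<\I$, then $G$ acts freely on $X$.
\item If $G$ acts freely on $X$, then $C(X)$ itself contains a system of towers
$\varphi_0,\ldots,\varphi_d$, and so $\dimRok(\alpha)\leq d$. When $\dim(X)<\I$, one can take
$d=\dim(X)-\dim(G)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1). Suppose that $gx=x$. Taking the limit of $a_n(x)$ along a free ultrafilter defines a
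character of $C(X)_{\I,\alpha}$ which is fixed by $g$. Lemma~\ref{lem:free}, applied to this
commutative algebra, gives $g=1$.

Part (2). This is the classical argument: Gleason's construction \cite{Gl}, followed by barycentric
subdivision. Realize $G$ as a group of unitary matrices in $V=M_n(\C)$, acting on $V$ by left
multiplication. For small $\varepsilon>0$, the tubular neighborhood theorem says that each point of
the $\varepsilon$-neighborhood $W$ of $G$ has a unique nearest point in $G$ for the Hilbert--Schmidt
norm, and that the resulting map $\nu\colon W\to G$ is continuous. It is equivariant because $G$ acts
isometrically. Given $x\in X$, use Lemma~\ref{lem:extend} to find an equivariant $F\colon X\to V$
with $F(x)=1$. Then $U=F^{-1}(W)$ is an invariant open neighborhood of $x$ carrying the equivariant
map $\theta=\nu\circ F\colon U\to G$.

Cover $X$ by finitely many such sets $U_1,\ldots,U_N$, with maps $\theta_1,\ldots,\theta_N$, and
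choose $d$ so that no point lies in more than $d+1$ of them. Let $h_1,\ldots,h_N$ be a subordinate
partition of unity pulled back from $X/G$. For nonempty $\sigma\subseteq\{1,\ldots,N\}$, set
\[h_\sigma=|\sigma|\cdot\max\Big\{0,\ \min_{i\in\sigma}h_i-\max_{i\notin\sigma}h_i\Big\},\]
where an empty maximum is $0$. At a given point, list the values of the $h_i$ as
$c_1\geq\cdots\geq c_N$, and put $c_{N+1}=0$. At that point, at most one $h_\sigma$ with
$|\sigma|=l$ is nonzero, and the sum of these functions is $l(c_l-c_{l+1})$. These numbers add up to
$1$, and they vanish for $l>d+1$. Also, $h_\sigma$ vanishes outside $U_i$ for each $i\in\sigma$. It
follows that
\[\varphi_j(f)=\sum_{|\sigma|=j+1}h_\sigma\cdot(f\circ\theta_{\min\sigma}),\qquad j=0,\ldots,d,\]
defines equivariant positive maps $C(G)\to C(X)$ with $\sum_j\varphi_j(1)=1$. At each point,
$\varphi_j$ is a multiple of a point evaluation. Hence these maps form a system of towers.

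Now assume that $\dim(X)<\I$, and put $k=\dim(G)$. Let $L\subseteq U_i$ be nonempty, compact and
invariant, and set $S=L\cap\theta_i^{-1}(1)$. The map $y\mapsto(\theta_i(y),\theta_i(y)^{-1}y)$ is an
equivariant homeomorphism $L\cong G\times S$. Thus $L/G\cong S$, and $X$ contains a copy of
$[0,1]^k\times S$, so $\dim(L/G)\leq\dim(X)-k$. Finitely many such sets $L$ cover $X$, whence
$\dim(X/G)\leq\dim(X)-k$. After refining the cover $\{U_i/G\}$ and restricting the maps $\theta_i$,
we may therefore take $d=\dim(X)-k$ above.
\end{proof}

\begin{thm}
Let $\alpha$ be an action of a compact Lie group $G$ on a unital \ca\ $A$. Then
$\cdimRok(\alpha)<\I$ if and only if there is a unital equivariant embedding
$C(X)\to A_{\I,\alpha}\cap A'$ for some finite dimensional compact free $G$-space $X$. Every such $X$
satisfies $\cdimRok(\alpha)\leq\dim(X)-\dim(G)$, and $X$ can be chosen with
\[\dim(X)\leq(\cdimRok(\alpha)+1)(\dim(G)+1)-1.\]
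\end{thm}
\begin{proof}
Given the embedding, compose it with the towers from part (2) of Theorem~\ref{thm:spaces}.

Conversely, let $C(X)$ be generated by commuting towers $\varphi_0,\ldots,\varphi_d$ with
$d=\cdimRok(\alpha)$. By Lemma~\ref{lem:free}, the action on $X$ is free, and
$x\mapsto(\mu_{0,x},\ldots,\mu_{d,x})$ embeds $X$ in the weak$^*$ compact space
\[\Big\{(t_0\delta_{g_0},\ldots,t_d\delta_{g_d})\colon g_j\in G,\ t_j\geq0,\ \sum_jt_j=1\Big\}.\]
The part of this space where a prescribed set of $l$ weights is positive, and the others vanish, is
the product of $G^l$ with an open $(l-1)$-simplex. It is thus a countable union of cubes of dimension
$l(\dim(G)+1)-1$. Since $l\leq d+1$, the estimate follows.
\end{proof}

\subsection{Total $K$-freeness}
We recall some terminology from Chapter~4 of \cite{Ph}. Let $I_G$ be the augmentation ideal of the
representation ring $R(G)$. An action of $G$ on $A$ has \emph{discrete $K$-theory} if some power of
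$I_G$ annihilates $K_*^G(A)$. It has \emph{locally discrete $K$-theory} if the localization of
$K_*^G(A)$ vanishes at every prime ideal not containing $I_G$. It is \emph{totally $K$-free} if, for
each closed subgroup $H$, the action of $H$ on each $H$-invariant ideal has locally discrete
$K$-theory.

For a closed subgroup $H\subseteq\T$, let $t\in R(H)$ be the class of the inclusion character. Then
$I_H$ is generated by $1-t$. Locally discrete $K$-theory therefore means that each element of
$K_*^H(A)$ is killed by some power of $1-t$, while discrete $K$-theory means that a single power kills
them all. The next example exploits this difference, and disproves Theorem~4.16 of \cite{Ga} as stated.

\begin{eg}\label{eg:counter}
Let $C$ be a simple, separable, nuclear, unital \ca\ in the bootstrap class with
$K_0(C)\cong\Z[\frac12]/\Z$ and $K_1(C)=0$. One exists by Proposition~4.3.3 in \cite{Ro}. Let
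$s_1,s_2,s_3$ be the generators of $\mathcal{O}_3$, and let $\gamma_\lambda(s_j)=\lambda s_j$ be the
gauge action. Consider the simple \ca\ $A=C\otimes\mathcal{O}_3$ with the action
$\alpha=\id_C\otimes\gamma$.

For separable $D$, the K\"unneth theorem (Theorem~23.1.3 in \cite{Bl}) gives exact sequences
\[0\to K_0(C)\otimes K_i(D)\to K_i(C\otimes D)\to\mathrm{Tor}(K_0(C),K_{i+1}(D))\to0.\]
Since $K_0(\mathcal{O}_3)\cong\Z/2\Z$ and $K_1(\mathcal{O}_3)=0$, we get
\[K_0(A)=0\qquad\mbox{and}\qquad K_1(A)\cong\Z/2\Z.\]

We claim that $\alpha$ is totally $K$-free. Fix a closed subgroup $H\subseteq\T$. By Julg's theorem
(Theorem~2.6.1 in \cite{Ph}), we have $K_*^H(A)\cong K_*(C\otimes(\mathcal{O}_3\rtimes H))$. The
K\"unneth sequence then shows that each element of this group is killed by a power of $2$.

Next we show that $3t$ acts as the identity on $K_*^H(A)$, using an argument of Cuntz \cite{Cu}.
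Regard the $s_j$ as elements of $A$, and let $\rho(a)=\sum_js_jas_j^*$. This equivariant endomorphism
fixes $C$ and sends $s_i$ to $ws_i$, where $w=\sum_{i,j}s_js_is_j^*s_i^*$ is a unitary in a copy of
$M_9$ inside $\mathcal{O}_3^\gamma$. A unitary path from $w$ to $1$ in $M_9$ yields an equivariant
homotopy from $\rho$ to $\id_A$. On the other hand, let $V$ be a finite dimensional representation of
$H$, and let $p\in\mathcal{B}(V)\otimes A$ be an invariant projection. The row $(s_1p,s_2p,s_3p)$ is
a partial isometry from $p\oplus p\oplus p$ to $(\id\otimes\rho)(p)$, and $\lambda\in H$ multiplies
it by $\lambda$. It becomes invariant when its domain is twisted by $t$. Hence
$[p]=\rho_*[p]=3t[p]$ in $K_0^H(A)$. The same computation for $C(S^1)\otimes A$, with the trivial
action on $S^1$, covers $K_1^H(A)$.

It follows that $(1-t)^n$ acts on $K_*^H(A)$ as $2^nt^n$, so each element is killed by a power of
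$1-t$. As $A$ has no ideals other than $0$ and $A$, the claim is proved.
\end{eg}

The following is Gardella's argument, stated with the hypotheses that it needs.

\begin{prop}\label{prop:repair}
Let $\alpha$ be a circle action on a \ca\ $A$.
\begin{enumerate}
\item If $\alpha$ has discrete $K$-theory, then $K_0(A)=0$ if and only if $K_1(A)=0$.
\item If $\alpha$ has locally discrete $K$-theory and $K_1(A)=0$, then every invariant projection in
$A$ has trivial class in $K_0(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
Julg's theorem and the dual Pimsner--Voiculescu sequence (Section~10.6 in \cite{Bl}) give the cyclic
exact sequence
\[\cdots\to K_{i+1}(A)\to K_i^\T(A)\xrightarrow{\,1-t\,}K_i^\T(A)\to K_i(A)\to K_{i+1}^\T(A)\to\cdots.\]
If $K_{i+1}(A)=0$, then $1-t$ is injective on $K_i^\T(A)$ and surjective on $K_{i+1}^\T(A)$. In part
(1) it is also nilpotent, so both groups vanish, and hence so does $K_i(A)$. In part (2), injectivity
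still forces $K_0^\T(A)=0$, and the class of an invariant projection comes from this group.
\end{proof}

Recall that an AF-action is a direct limit of actions on finite dimensional \ca s. Part (1) below is
Phillips' conjecture, as quoted in Remark~4.17 of \cite{Ga}.

\begin{cor}\label{cor:Phillips}
Let $G$ be an infinite compact Lie group.
\begin{enumerate}
\item No AF-action of $G$ on a nonzero AF-algebra is totally $K$-free.
\item If $A$ is unital, $K_1(A)=0$ and $[1]\neq0$ in $K_0(A)$, then no action of $G$ on $A$ is totally
$K$-free.
\end{enumerate}
\end{cor}
\begin{proof}
Restrict to a circle subgroup and apply part (2) of Proposition~\ref{prop:repair}. In the first case,
use the unit of a nonzero invariant finite dimensional subalgebra. In the second, use the unit of $A$.
\end{proof}

\section{Outlook and an open problem}

Corollary~\ref{cor:Phillips} applies to every action on a unital AF-algebra, but in the nonunital case
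its proof needs an invariant projection. The algebra in Example~\ref{eg:counter} is infinite, and has
torsion in its $K$-theory. Neither result settles the following.

\begin{qst}
Is there a totally $K$-free circle action on a nonunital AF-algebra?
\end{qst}

By Proposition~\ref{prop:repair}, such an action would have no nonzero invariant projections, and its
$K$-theory would not be discrete.

\end{document}
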